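\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Exact quantization of endomorphism bundles]
{Closed star products and exact Berezin quantization of endomorphism bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the star product with separation of variables on the endomorphism bundle of a holomorphic Hermitian vector bundle over a flag manifold is closed if and only if the Bergman endomorphism of every twist of the bundle is a constant scalar. On projective space such a bundle has, up to a factor, the cohomology table of an irreducible homogeneous bundle. It need not be homogeneous: on $\PP^n$, $n\geq 5$, we construct families of arbitrarily large dimension of stable bundles with closed star products which are preserved by no nontrivial holomorphic isometry.
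\end{abstract}
\maketitle

\section{Introduction}

A star product on a symplectic manifold $(M,\omega)$ is an associative deformation
\[
   f\ast g=fg+\nu C_1(f,g)+\nu^2C_2(f,g)+\ldots
\]
of the product of functions by bidifferential operators, in the direction of the Poisson bracket (see \cite{BFFLS}). It is called \emph{closed} if integration against the Liouville measure is a trace \cite{CFS}. A K\"ahler manifold carries a distinguished star product with separation of variables \cite{K1}. Given a holomorphic Hermitian vector bundle $E$, there is an associated star product $\ast_u$ on the sections of $\End(E)$. Such products were obtained by Fedosov's method in \cite{NW}. In \cite{K2} Karabegov constructed $\ast_u$ directly and expressed it through a matrix-valued Calabi function.

These formal products are modeled on Berezin's calculus of covariant symbols \cite{Ber}. Let $L$ be a prequantum line bundle on a compact K\"ahler manifold $M$, put $E(k)=E\otimes L^k$, and give $H^0(M,E(k))$ its $L^2$ inner product. The \emph{Bergman endomorphism} at level $k$ is
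\[
   B_k(x)=\ev_x\ev_x^\dagger\in \End(E_x),
\]
where $\ev_x$ is evaluation at $x$ and $\dagger$ denotes the adjoint. For trivial $E$, Berezin's basic assumption is that $B_k$ is constant. Cahen, Gutt, and Rawnsley call a quantization with this property regular \cite{CGR}. Accordingly, we call a Hermitian bundle \emph{regular} if $B_k$ is a constant multiple of the identity for all sufficiently large $k$.

A metric with this property at a single level is called balanced. Wang proved that a Gieseker stable bundle has a balanced metric at each large level \cite{W}, but these metrics depend on the level. Regularity asks one metric to solve all of the equations. An irreducible homogeneous bundle on a flag manifold is regular by Schur's lemma; see \cite{Ha} and \cite{Mos} for the quantization of homogeneous bundles and for their balanced metrics. It is natural to expect that symmetry is the only source of regularity, and it is stated in \cite[Section 1.3]{An} that non-equivariant bundles admit no such metric. On the formal side, closedness has been studied mainly through its lowest order consequences, such as the constancy of the scalar curvature (see \cite{LF}, \cite{FL}). It is a local condition, which by itself says nothing about an individual $B_k$. For example, the star product of a flat torus is closed, while its Bergman functions are not constant.

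In this paper we prove three results. The first is that on a flag manifold the formal and the exact conditions coincide: $\ast_u$ is closed if and only if $E$ is regular, and then $B_k$ is a constant scalar for \emph{every} integer $k$ (Theorem \ref{T:exact}). In particular, a smooth metric with a closed star product is real algebraic. The second is a Borel--Weil--Bott theorem which assumes no group action. A regular bundle on $\PP^n$ has the cohomology of an irreducible homogeneous bundle, up to a factor, and thus lies on an extremal ray of the cone of Eisenbud and Schreyer (Theorem \ref{T:bott}). The third is that the group can really be absent. For each $n\geq5$ there are stable regular bundles on $\PP^n$ with no unitary symmetries, and the classification of regular bundles contains that of the finite-dimensional unitary representations of a free group (Theorem \ref{T:nosym}). The metrics of these bundles are explicit solutions of the Hermitian--Einstein equation.

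The base manifold is homogeneous throughout. We do not settle the scalar question of whether a compact K\"ahler manifold with a regular quantization must be homogeneous.

\section{Closed star products on an endomorphism bundle}

Let $M=G/P$ be a flag manifold of complex dimension $n$, where $G$ is simply connected and semisimple. Fix an ample line bundle $L$ with a metric $e^{-\Phi}$ invariant under a maximal compact subgroup of $G$. Let $\omega=i\p\bar\p\Phi$, and let $\mu$ be the invariant probability measure. We denote by $\ast$ the star product with separation of variables with characterizing form $\omega/\nu$. It satisfies $a\ast f=af$ and $f\ast b=fb$ for holomorphic $a$ and antiholomorphic $b$. The value $(f\ast g)(x)$ involves only antiholomorphic derivatives of $f$ and holomorphic derivatives of $g$ at $x$. The product $\ast$ is closed, as one sees by averaging a trace density (see \cite{NT}) over the compact group.

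The formal Berezin transform is the formal differential operator
\[
   I=1+\nu g^{\bar lk}\p_k\p_{\bar l}+\ldots
\]
such that $I(ab)=b\ast a$ for holomorphic $a$ and antiholomorphic $b$. For such $a,b$, for any $g$, and for compactly supported $f$ we have
\begin{equation}\label{E:I}
   I(bga)=b\ast Ig\ast a,\qquad \int (f\ast Ig)\,\mu=\int fg\,\mu .
\end{equation}
Indeed, it suffices to take for $g$ a product $a'b'$ of a holomorphic and an antiholomorphic function. Then the first identity is immediate, and the second follows from $\int f\ast b'\ast a'\,\mu=\int a'\ast f\ast b'\,\mu$. Both identities extend to matrix-valued functions.

Let $E$ be a holomorphic vector bundle of rank $d$ with a smooth Hermitian metric. In a holomorphic frame we write $|a|^2=\bar a^tha$ and set $u=h^{-1}$. (Our $E$ is the dual of the bundle so denoted in \cite{K2}.) If $v$ is the $\ast$-inverse of the matrix $u$, then the product of \cite{K2} is
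\[
   f\ast_u g=\big((fu)\ast v\ast(gu)\big)h .
\]
It is independent of the frame, and $f\mapsto(fu)\ast v$ is a local isomorphism onto the algebra of matrices with the product $\ast$. We say that $\ast_u$ is closed if
\[
   \int_M\tr(f\ast_ug)\,\mu=\int_M\tr(g\ast_uf)\,\mu
\]
for all sections $f,g$ of $\End(E)$.

\begin{lemma}\label{L:closed}
The product $\ast_u$ is closed if and only if there is $c\in\C[[\nu]]$ such that, in every holomorphic frame,
\begin{equation}\label{E:closed}
   u\ast Ih=c\cdot 1 .
\end{equation}
In this case $h$ is Hermitian--Einstein and real analytic.
\end{lemma}

\begin{proof}
Work on a connected chart and put $C=u\ast Ih$. If $f$ has compact support and $F=(fu)\ast v$, then (\ref{E:I}) gives
\[
   \int\tr f\,\mu=\int\tr\big((fu)\ast Ih\big)\mu=\int\tr(F\ast C)\,\mu .
\]
Since $\int\tr([F,F']_\ast\ast C)\mu=\int\tr(F\ast[F',C]_\ast)\mu$, this functional is a trace if and only if $C$ is central, that is, a scalar formal constant. By (\ref{E:I}), a change of frame replaces $C$ by $a\ast C\ast a^{-1}$, so the constants on overlapping charts agree. A partition of unity completes the proof of the first statement.

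The coefficient of $\nu$ in $C$ is $g^{\bar lk}\p_{\bar l}(h^{-1}\p_kh)$. Thus (\ref{E:closed}) contains the Hermitian--Einstein equation. This is an elliptic system with analytic coefficients, and its smooth solutions are analytic \cite{Mor}.
\end{proof}

Suppose that $h$ is real analytic, and let $u(z,\bar w)$ be the extension of $u$ which is holomorphic in $(z,\bar w)$ near the diagonal. For $z$ near $x$ we define
\[
   e_x(z)=u(z,\bar x)h(x):E_x\to E_z .
\]
This map is independent of the frame and holomorphic in $z$, and $e_x(x)=1$. Its adjoint is $e_x(z)^\dagger=u(x,\bar z)h(z)$. If $a$ is a holomorphic section near $x$, then separation of variables and (\ref{E:I}) give $(u\ast Ih\ast a)(x)=I(e_x^\dagger a)(x)$. Therefore, (\ref{E:closed}) is equivalent to the condition
\begin{equation}\label{E:formalmean}
   I(e_x^\dagger a)(x)=c\,a(x)
\end{equation}
for all $x\in M$ and all germs $a$ of holomorphic sections at $x$.

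\section{A mean value property}

We recall some standard facts on flag manifolds. The Bergman kernel of $L$ is a constant multiple of $e^{\Phi(z,\bar x)}$. Let $s_x\in H^0(M,L)$ be the corresponding coherent state, normalized by $|s_x(x)|=1$. The set $U_x$ where $s_x\neq0$ is the open Bruhat cell centered at $x$, which is isomorphic to $\C^n$. The Calabi function
\[
   D_x=-\log|s_x|^2
\]
is a real analytic plurisubharmonic exhaustion of $U_x$. It is positive except for a nondegenerate minimum at $x$. For a smooth function $g$ one has the asymptotic expansion
\begin{equation}\label{E:berezin}
   \frac{\int g\,e^{-kD_x}\mu}{\int e^{-kD_x}\mu}\sim (Ig)(x),\qquad \nu=1/k,\quad k\to\infty
\end{equation}
(see \cite{CGR}, \cite{KS}). The denominator does not depend on $x$.

There is a linear action $\delta_\lambda$ of $\C^\times$ on $U_x\cong\C^n$ with positive weights, whose unit circle lies in the compact stabilizer of $x$ and so preserves $D_x$ and $\mu$. For $z\neq x$ the function $r\mapsto D_x(\delta_{\exp r}z)$ is convex and positive and tends to $0$ at $-\infty$. Hence its derivative is positive. It follows that $x$ is the only critical point of $D_x$, that the domains
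\[
   \Omega_t=\{z\in U_x: D_x(z)<t\}
\]
are connected, and that $\overline\Omega_t\subset\delta_\rho\Omega_t$ for $\rho>1$.

If $g$ is real analytic on $\Omega_T$, then the function $t\mapsto\int_{\Omega_t}g\mu$ is real analytic on $[0,T)$. At $t=0$ this follows from the analytic Morse lemma, and at $t>0$ by using the flow of $\nabla D_x/|\nabla D_x|^2$.

\begin{proposition}\label{P:mean}
Assume that $\ast_u$ is closed. Then each $e_x$ extends holomorphically to $U_x$. There is an increasing real analytic function $m$ on $[0,\infty)$, independent of $x$, such that
\begin{equation}\label{E:mean}
   \int_{\Omega_t}e_x^\dagger a\,\mu=m(t)\,a(x)
\end{equation}
for all $t$ and all holomorphic sections $a$ of $E$ on $U_x$.
\end{proposition}

\begin{proof}
Let $T\in(0,\infty]$ be maximal such that $e_x$ extends holomorphically to $\Omega_T$. For a holomorphic section $a$ on $\Omega_T$, denote the left-hand side of (\ref{E:mean}) by $J(t)$, and write $J(t)=\sum J_jt^j$ near $0$. For a small $\epsilon>0$, Watson's lemma gives
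\[
   \int_{\Omega_\epsilon}e_x^\dagger a\,e^{-kD_x}\mu=\int_0^\epsilon e^{-kt}dJ(t)\sim\sum_j j!\,J_jk^{-j}.
\]
By (\ref{E:formalmean}) and (\ref{E:berezin}), $J_j=m_ja(x)$ with scalars $m_j$ independent of $a$ and $x$. Since $J$ is analytic on $[0,T)$, the series $m(t)=\sum m_jt^j$ converges near $0$ and continues to $[0,T)$, and (\ref{E:mean}) holds for $t<T$. Taking $a=e_x\xi$ with $\xi\in E_x$, and then applying the Cauchy--Schwarz inequality to (\ref{E:mean}), we get
\begin{equation}\label{E:CS}
   \int_{\Omega_t}|e_x\xi|^2\mu=m(t)|\xi|^2,\qquad m(t)|a(x)|^2\leq\int_{\Omega_t}|a|^2\mu .
\end{equation}
In particular, $m$ is increasing.

Suppose that $T<\infty$. Choose a holomorphic trivialization of $E$ over $U_x\cong\C^n$. The inequality in (\ref{E:CS}), applied to a constant vector, shows that $m(t)$ has a finite limit $m(T)$ at $T$. Hence $b=e_x\xi$ belongs to the Hilbert space $\mathcal H$ of holomorphic functions $\Omega_T\to\C^d$ which are square integrable with respect to $\mu$. Passing to the limit in (\ref{E:mean}), we obtain
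\[
   \int_{\Omega_T}\bar b^tha\,\mu=m(T)\,\bar\xi^th(x)a(x),\qquad a\in\mathcal H .
\]
By circular symmetry, $a(x)$ is the mean of $a$ over $\Omega_T$. The last equation therefore says that
\[
   \mathsf T_hb=\eta,
\]
where $\eta$ is a constant vector and $\mathsf T_h$ is the Toeplitz operator on $\mathcal H$ with symbol $h$. This operator is invertible, since $h$ is uniformly positive on $\overline\Omega_T$.

Let $h_\theta$ and $b_\theta$ be the compositions of $h$ and $b$ with $\delta_{\exp i\theta}$. Then $b_\theta=\mathsf T_{h_\theta}^{-1}\eta$. Since $h$ is real analytic near $\overline\Omega_T$, the map $\theta\mapsto\mathsf T_{h_\theta}$ extends to a holomorphic family of invertible operators on a strip around the real axis. So $\theta\mapsto b_\theta$ is a periodic analytic function with values in $\mathcal H$. Its Fourier coefficients are the weighted homogeneous components $b^{(j)}$, $j\geq0$, of $b$, and they must decay exponentially. Thus $\sum\rho^jb^{(j)}$ converges in $\mathcal H$ for some $\rho>1$, which means that $b$ extends to $\delta_\rho\Omega_T$. This domain contains $\Omega_{T'}$ for some $T'>T$. Letting $\xi$ run over a basis of $E_x$, we contradict the choice of $T$.
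\end{proof}

\section{Exact quantization}

We denote by $K_k(z,x):E(k)_x\to E(k)_z$ the Bergman kernel of $E(k)$, and we identify $L_x$ with $\C$ by means of $s_x(x)$.

\begin{theorem}\label{T:exact}
For a holomorphic Hermitian vector bundle $E$ on a flag manifold, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] the star product $\ast_u$ is closed;
\item[(ii)] for every integer $k$ there is a constant $\rho_k\geq0$ such that $B_k=\rho_k\cdot1$;
\item[(iii)] $E$ is regular.
\end{enumerate}
If they hold, then the metric of $E$ is Hermitian--Einstein and real algebraic, and
\begin{equation}\label{E:kernel}
   K_k(z,x)=\rho_k\,e_x(z)\,s_x(z)^k .
\end{equation}
\end{theorem}

\begin{proof}
Assume (i), and put $\hat m(k)=\int_0^\infty e^{-kt}dm(t)\in(0,\infty]$. On $U_x$ a section $f\in H^0(M,E(k))$ has the form $f=as_x^k$, and $|f|^2=|a|^2e^{-kD_x}$. Proposition \ref{P:mean} gives
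\begin{align*}
   \int_{\Omega_t}e_x^\dagger a\,e^{-kD_x}\mu&=a(x)\int_0^te^{-ks}dm(s),\\
   \int_{\Omega_t}|e_x\xi|^2e^{-kD_x}\mu&=|\xi|^2\int_0^te^{-ks}dm(s).
\end{align*}
If $\hat m(k)=\infty$, the Cauchy--Schwarz inequality forces $f(x)=0$, and so $B_k=0$. If $\hat m(k)<\infty$, the section $(e_x\xi)s_x^k$ is square integrable and hence extends holomorphically across the divisor $M\setminus U_x$. Letting $t\to\infty$, we see that $\hat m(k)^{-1}e_xs_x^k$ is the reproducing kernel at $x$. This proves (ii) and (\ref{E:kernel}), with $\rho_k=1/\hat m(k)$. Clearly (ii) implies (iii).

Assume (iii). For large $k$ we have $\rho_k>0$, and an orthonormal basis $\{f_j\}$ of $H^0(M,E(k))$ satisfies
\[
   \sum_j f_j\bar f_j^{\,t}=\rho_k\,u\,e^{k\Phi}
\]
in local frames. Hence the metric is real algebraic. Polarization of this identity extends $e_x$ to $U_x$ and gives (\ref{E:kernel}) for large $k$. Fix a large $l$, and let $a=f/s_x^l$ with $f\in H^0(M,E(l))$. The reproducing property for $as_x^k$, $k\geq l$, reads
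\[
   \rho_k\int e_x^\dagger a\,e^{-kD_x}\mu=a(x).
\]
Since $|e_x^\dagger a|=O(e^{lD_x})$, the complement of a neighborhood of $x$ makes an exponentially small contribution to the integral. By (\ref{E:berezin}), we obtain (\ref{E:formalmean}), where $c$ is the asymptotic series of $(\rho_k\int e^{-kD_x}\mu)^{-1}$. As $l$ grows, these sections $a$ realize every finite jet at $x$. Thus (\ref{E:formalmean}) holds for all germs, and Lemma \ref{L:closed} gives (i) and the Hermitian--Einstein equation.
\end{proof}

{\it Remark.} For regular $E$ the product $\ast_u$ is the expansion of a composition of operators. The covariant symbol of an operator on $H^0(M,E(k))$ is the restriction of its kernel to the diagonal, divided by $\rho_k$. By (\ref{E:kernel}), the spaces of symbols increase with $k$. The product of two symbols $f,g$ at level $k$ has the value
\[
   \rho_k\int f(x,\bar z)\,e_x(z)^\dagger\, g(z,\bar x)\,e_x(z)\,e^{-kD_x(z)}\mu(z)
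\]
at $x$. By (\ref{E:I}), (\ref{E:closed}), and (\ref{E:berezin}), its asymptotic series is $c^{-1}((fu)\ast Ih\ast(gu))h=f\ast_ug$.

\section{The cohomology of a regular bundle}

In the rest of the paper $M=\PP^n$ is the space of lines in $V=\C^N$, $N=n+1$, and $L=\O(1)$. We regard sections of $E(k)$ as sections of the pullback of $E$ to $V\setminus0$ which are homogeneous of degree $k$. For a unit vector $x$, the cell $U_x$ consists of the points $x+z$ with $z\perp x$, and
\[
   e^{-D_x}=\tau:=(1+|z|^2)^{-1}.
\]
The image of $\mu$ under $\tau$ is the measure $n(1-\tau)^{n-1}d\tau$ on $[0,1]$. The mean of a polynomial $q(z,\bar z)$ over a sphere $|z|=\mathrm{const}$ is a polynomial in $\tau^{-1}$. Consequently, for large $k$,
\begin{equation}\label{E:poles}
   \int q\,\tau^k\mu=\sum_{j\in J}\frac{c_j}{k-j},
\end{equation}
where $J$ is a finite set of integers depending only on a bound for the degree of $q$.

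Let $E$ be regular. For large $k$ we have $\rho_k=p(k)$, where $p(k)=\chi(E(k))/d$. We put $H_x=e_x^\dagger e_x$. This is the inverse of the matrix-valued Calabi function $Q_u$ of \cite{K2}.

\begin{lemma}\label{L:poly}
There are integers $r,s$ independent of $x$ such that $e_x$ is invertible on $U_x$ and $H_x=\tau^sq_x$, where $q_x$ is a polynomial of degree at most $r$ in each of $z$ and $\bar z$. The polynomial $p$ has $n$ distinct integer roots.
\end{lemma}

\begin{proof}
Fix a large $k_0$. By Theorem \ref{T:exact},
\[
   \kappa(y,\bar w)=\langle y,w\rangle^{k_0}u(y,\bar w)
\]
is globally holomorphic in $(y,\bar w)$. The metric on $\det E(k_0)\cong\O(r)$ is Hermitian--Einstein, so it is a constant multiple of the standard one. Hence $\det\kappa$ is a nonzero multiple of $\langle y,w\rangle^r$. It follows that $e_x$ is invertible on $U_x$ and, by Cramer's rule, that $\kappa'=\langle y,w\rangle^r\kappa^{-1}$ is globally holomorphic. For fixed $x$, the $\End(E_x)$-valued function
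\[
   \kappa(x,\bar w)\,\kappa'(y,\bar w)\,\kappa(y,\bar x)\,h(x)
\]
is holomorphic and homogeneous of bidegree $(r,r)$ in $(y,\bar w)$, so it is a polynomial. At $y=w=x+z$ it equals $\tau^{k_0-r}H_x$. This proves the first statement.

By (\ref{E:kernel}), $\int H_x\tau^k\mu=p(k)^{-1}\cdot 1$ for large $k$. Formula (\ref{E:poles}) shows that all poles of $1/p$ are simple and integral. Since $\deg p=n$, the second statement follows.
\end{proof}

We will now continue Toeplitz operators in the level $k$ to the roots of $p$. The resulting identity plays the role of the splitting obtained from the center of the enveloping algebra in \cite{BB}.

\begin{lemma}\label{L:split}
Let $\zeta$ be a root of $p$ and let $l\geq1$. There exist holomorphic differential operators $R_\alpha:E(\zeta)\to E(\zeta-l)$, indexed by the monomials $x^\alpha$ of degree $l$, such that
\begin{equation}\label{E:split}
   \sum_{|\alpha|=l}\frac{l!}{\alpha!}\,x^\alpha R_\alpha=1 .
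\end{equation}
\end{lemma}

\begin{proof}
For large $k$ and $f\in H^0(\PP^n,E(k))$ we set
\[
   (R^k_\alpha f)(x)=p(k)\int_{|y|=1}\langle x,y\rangle^{k-l}\,\bar y^\alpha\, u(x,\bar y)h(y)f(y)\,dy,
\]
where $dy$ is the invariant probability measure. This is a holomorphic section of $E(k-l)$. By the reproducing property, the operators $R^k_\alpha$ satisfy (\ref{E:split}).

Let $x$ be a unit vector and write $f(x+z)=e_x\,a(z)$, where $a$ is an entire function with values in $E_x$. Then
\[
   (R^k_\alpha f)(x)=p(k)\int\overline{(x+z)}{}^{\,\alpha}\,H_x(z)\,a(z)\,\tau^k\mu .
\]
Integrate first over the spheres $|z|=\mathrm{const}$. By Lemma \ref{L:poly}, the Taylor terms of $a$ of degree greater than $r+l$ make no contribution, and (\ref{E:poles}) applies to the others.

Now fix local coordinates and holomorphic frames of $E$ and $\O(1)$. Passing to these frames introduces the $k$th power of a transition function. Its value at $x$ cancels between $f$ and $R^k_\alpha f$, up to a factor independent of $k$, and its derivatives give polynomials in $k$. Hence
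\begin{equation}\label{E:local}
   R^k_\alpha f=\frac{p(k)}{\prod_{j\in J}(k-j)}\sum_{|\beta|\leq r+l}c_\beta(x,k)\,\p^\beta f,
\end{equation}
where $J$ is a fixed finite set of integers, and the $c_\beta$ are polynomials in $k$ of degree bounded independently of $x$.

For large $k$ the global sections of $E(k)$ generate its bundle of $(r+l)$-jets. Since $R^k_\alpha f$ is holomorphic, so are the functions $c_\beta(\cdot,k)$. By interpolation, their coefficients as polynomials in $k$ are holomorphic. The compatibility of the operators (\ref{E:local}) on overlapping charts and the relation (\ref{E:split}) are identities between rational functions of $k$. They hold for all large integers, again because jets are generated, and therefore they hold identically. Finally, the scalar factor in (\ref{E:local}) is regular at $k=\zeta$, since $p(\zeta)=0$ and the denominator has simple zeros. We take $R_\alpha=R^\zeta_\alpha$.
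\end{proof}

A nonzero vector bundle $F$ on $\PP^n$ is called \emph{supernatural} with roots $\zeta_1>\ldots>\zeta_n$ if these integers are the zeros of its Hilbert polynomial and $H^i(F(k))\neq0$ exactly when $\zeta_i>k>\zeta_{i+1}$. Here $\zeta_0=\infty$ and $\zeta_{n+1}=-\infty$. By Bott's theorem, every root sequence is realized by an irreducible homogeneous bundle. Eisenbud and Schreyer proved that the table $(\dim H^i(F(k)))_{i,k}$ of any vector bundle is a finite positive rational combination of tables of supernatural bundles \cite[Theorem 0.5]{ES}.

\begin{theorem}\label{T:bott}
Let $E$ be a holomorphic Hermitian bundle of rank $d$ on $\PP^n$ whose star product is closed. Then $E$ is supernatural. Thus there are integers $\zeta_1>\ldots>\zeta_n$ such that
\[
   \dim H^i(\PP^n,E(k))=\frac{d}{n!}\prod_{j=1}^n|k-\zeta_j|\quad\text{if }\zeta_i>k>\zeta_{i+1},
\]
and all other cohomology groups vanish.
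\end{theorem}

\begin{proof}
Let $\zeta$ be a root of $p$. Differential operators are morphisms of sheaves of vector spaces, so they act on cohomology. By Lemma \ref{L:split}, the identity of $H^i(E(\zeta))$ factors through a direct sum of copies of $H^i(E(\zeta-l))$. For $i<n$ this group vanishes when $l$ is large. Since $\chi(E(\zeta))=0$, the group $H^n(E(\zeta))$ vanishes as well. So $E$ has no cohomology at $n$ distinct twists. Every supernatural table in the decomposition of the table of $E$ must then have these twists as its roots.
\end{proof}

\section{Subquotients and monads}

In this section subbundles and quotients carry the induced metrics.

\begin{proposition}\label{P:subq}
Let $S_1\subset S_2\subset W$ be holomorphic subbundles of a Hermitian bundle $W$. If $W$, $W/S_1$, and $S_2$ are regular, then so is $S_2/S_1$.
\end{proposition}

\begin{proof}
Every inner product on the sections of a Hermitian bundle defines a function $x\mapsto\ev_x\ev_x^\dagger$, and by polarization this function determines the inner product. Let $\pi:F\to F'$ be a quotient of a regular bundle, and let $k$ be so large that $H^0(F(k))\to H^0(F'(k))$ is surjective. The function defined by the quotient inner product is $\pi B_k\pi^\dagger$, a constant scalar. Hence $F'$ is regular if and only if the quotient inner product on $H^0(F'(k))$ is proportional to the $L^2$ inner product for all large $k$.

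By assumption this proportionality holds for $W\to W/S_1$. Restrict both inner products to the subspace
\[
   H^0(S_2(k))/H^0(S_1(k))=H^0((S_2/S_1)(k)).
\]
The restrictions are the quotient and the $L^2$ inner products for $S_2\to S_2/S_1$. Since $S_2$ is regular, the criterion applies again.
\end{proof}

Assume that $n\geq2$, and let $A$ be a finite-dimensional Hilbert space. By a \emph{unitary skew form} on $A$ we mean a family $\Theta_{ij}=-\Theta_{ji}\in\End(A)$, $1\leq i,j\leq N$, such that the block matrix $\Theta=(\Theta_{ij})$ is a unitary operator on $A^N$. We also regard $\Theta$ as a linear map $\Lambda^2V\to\End(A)$. It defines a monad
\begin{equation}\label{E:monad}
   A\otimes\O(-1)\xrightarrow{\ \alpha\ }A^N\otimes\O\xrightarrow{\ \beta\ }A\otimes\O(1),
\end{equation}
where $\alpha(a)=(x_1a,\ldots,x_Na)$ and $\beta(w)=\sum x_i\Theta_{ij}w_j$. We put
\[
   E_\Theta=\ker\beta/\im\alpha .
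\]
This Hermitian bundle has rank $(n-1)\dim A$. Its fiber at a unit vector $x$ is isometric to the range of the projection $1-\alpha\alpha^\dagger-\beta^\dagger\beta$. For $\dim A=1$ it is a null correlation bundle. Monads of this shape, with no unitarity condition, occur in the study of orthogonal instanton bundles \cite{AMM}.

\begin{proposition}\label{P:theta}
The bundle $E_\Theta$ is regular. It is stable if and only if its holomorphic endomorphisms are scalar.
\end{proposition}

\begin{proof}
Let $Q=(V\otimes\O)/\O(-1)$. The bundles $\O$, $Q$, and $Q^\vee$ are irreducible and homogeneous, so they are regular, as are direct sums of copies of any one of them. The cokernel of $\alpha$ is $A\otimes Q$. Since $\Theta$ is unitary, it maps $\ker\beta$ isometrically onto $A\otimes Q^\vee$. Now Proposition \ref{P:subq} shows that $E_\Theta$ is regular. By Theorem \ref{T:exact} it is Hermitian--Einstein, and hence a direct sum of slope stable bundles \cite[Chapter V]{Kob}.
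\end{proof}

{\it Example.} For $n\geq3$ one finds from (\ref{E:monad}) that the roots of $E_\Theta$ are $0,-2,-3,\ldots,-(n-1),-(n+1)$. For $k\geq0$ its Bergman endomorphism is therefore
\[
   B_k=\binom{k+n}{n}\frac{k(k+n+1)}{(k+1)(k+n)}\cdot1 .
\]

\begin{lemma}\label{L:hom}
The space $\Hom(E_\Theta,E_{\Theta'})$ consists of the pairs of linear maps $\phi,\psi:A\to A'$ such that $\psi\Theta_{ij}=\Theta'_{ij}\phi$ for all $i,j$. For such a pair, $(\phi^\dagger,\psi^\dagger)$ is a morphism in the opposite direction, and
\begin{equation}\label{E:commute}
   \phi\,\Theta_{ij}^\dagger\Theta_{ij}=\Theta_{ij}'^{\dagger}\Theta'_{ij}\,\phi,\qquad
   \psi\,\Theta_{ij}\Theta_{ij}^\dagger=\Theta'_{ij}\Theta_{ij}'^{\dagger}\,\psi .
\end{equation}
If the two bundles are isomorphic, then there is an isomorphism with $\phi$ and $\psi$ unitary.
\end{lemma}

\begin{proof}
For monads of the form (\ref{E:monad}), morphisms of the cohomology bundles correspond bijectively to morphisms of the monads \cite[Chapter II, Lemma 4.1.3]{OSS}. If the outer components are $\phi$ and $\psi$, then compatibility with $\alpha$ forces the middle component to be $\phi\otimes1$. Compatibility with $\beta$ becomes $(\psi\otimes1)\Theta=\Theta'(\phi\otimes1)$. By unitarity this implies $\Theta'^\dagger(\psi\otimes1)=(\phi\otimes1)\Theta^\dagger$, that is, $\Theta_{ij}'^\dagger\psi=\phi\Theta_{ij}^\dagger$. The statement about adjoints and (\ref{E:commute}) follow. The last statement is obtained by polar decomposition.
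\end{proof}

The group $U(V)$ acts on unitary skew forms by pullback, and $g^*E_\Theta\cong E_{g^*\Theta}$. By Lemma \ref{L:hom}, the Hermitian form
\[
   G_\Theta(\xi,\xi')=\tr\big(\Theta(\xi)^\dagger\Theta(\xi')\big),\qquad\xi,\xi'\in\Lambda^2V,
\]
depends only on the isomorphism class of $E_\Theta$. Thus, if $g^*E_\Theta\cong E_\Theta$, then $\Lambda^2g$ commutes with the matrix of $G_\Theta$.

\section{Regular bundles without symmetries}

We call the two-element subsets of $\{1,\ldots,N\}$ edges, and we use them to index the standard basis of $\Lambda^2V$. A \emph{quantum perfect matching} \cite{CMNR} is a family of orthogonal projections $P_e$ on a nonzero finite-dimensional Hilbert space $A$ such that
\[
   \sum_{e\ni i}P_e=1,\qquad 1\leq i\leq N .
\]
We will simply call it a matching. Projections of distinct adjacent edges are then mutually orthogonal, and $\sum_eP_e=N/2$.

Matchings exist for every $N\geq6$. For even $N$ one can take an ordinary perfect matching, with $A=\C$. For $N=7$, the Kochen--Specker configuration of \cite{LBPC} consists of $21$ unit vectors in $\C^6$, labeled by the edges, such that the six vectors at each vertex form an orthonormal basis. For odd $N>7$ one pairs off the remaining vertices and assigns the identity to these pairs, as in \cite{CMNR}. Passing to a summand, we obtain an irreducible matching, that is, one whose projections commute only with scalars.

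Given a matching, choose a unitary operator $U_e$ on each space $A_e=\im P_e$ and extend it by zero on $A_e^\perp$. Set
\begin{equation}\label{E:matching}
   \Theta_{ij}=-\Theta_{ji}=U_e\quad\text{for } e=\{i,j\},\ i<j .
\end{equation}
Then $\sum_i\Theta_{ij}^\dagger\Theta_{ik}=\delta_{jk}$, so $\Theta$ is a unitary skew form. By (\ref{E:commute}), both components of a morphism between forms of this kind intertwine the projections $P_e$.

We will use the following elementary fact. On a set of at least five vertices, any two edges can be joined by a chain in which consecutive edges are disjoint.

\begin{theorem}\label{T:nosym}
Let $n\geq5$.
\begin{enumerate}
\item[(i)] To each finite-dimensional unitary representation $\varrho$ of the free group on two generators one can assign a regular bundle $E_\varrho$ on $\PP^n$ so that $\Hom(E_\varrho,E_{\varrho'})=\Hom(\varrho,\varrho')$.
\item[(ii)] There exist stable regular bundles $E$ on $\PP^n$ such that $g^*E\not\cong E$ for every $g\neq1$ in $PU(n+1)$. They occur in families of pairwise non-isomorphic bundles of arbitrarily large dimension.
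\end{enumerate}
The star products of all these bundles are closed.
\end{theorem}

\begin{proof}
Fix an irreducible matching $P$. Since $\sum_eP_e=N/2\geq3$, there are three edges $e_1,e_2,e_3$ with nonzero projections. Let $\varrho$ be given by unitary operators $X_1,X_2$. Apply (\ref{E:matching}) to the matching $P\otimes1$, with $U_{e_i}=P_{e_i}\otimes X_i$ for $i=1,2$ and $U_e=P_e\otimes1$ for the other edges. By irreducibility, a morphism has the form $(1\otimes\phi,1\otimes\psi)$. The edge $e_3$ gives $\phi=\psi$, and the edges $e_1,e_2$ say that $\phi$ is an intertwiner. This proves (i).

We prove (ii) in three steps.

{\it Step 1. A decomposable bundle without symmetries.} Let $\mathcal S$ be the finite set of forms (\ref{E:matching}) with $U_e=\lambda_eP'_e$, where $P'$ is obtained from $P$ by a permutation of the vertices and the $\lambda_e$ are arbitrary cube roots of unity. The corresponding bundles have only scalar endomorphisms. Let $\Theta_0$ be the direct sum of representatives of the isomorphism classes in $\mathcal S$, taken with pairwise distinct positive multiplicities.

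Suppose that $g\in U(V)$ preserves the isomorphism class of $E_{\Theta_0}$. By the Krull--Schmidt theorem it preserves each class in $\mathcal S$. Thus $\Lambda^2g$ commutes with all the matrices
\[
   G_\Theta=\big(\bar\lambda_e\lambda_f\tr(P'_eP'_f)\big)_{e,f},\qquad\Theta\in\mathcal S .
\]
For $e\neq f$, the average of $\lambda_e\bar\lambda_fG_\Theta$ over all choices of the cube roots is $\tr(P'_eP'_f)$ times the matrix unit at $(e,f)$. If $P_e\neq0$ and $i\notin e$, then $P_e=\sum_{f\ni i}P_eP_f$, so $P_eP_f\neq0$ for some $f$, which must be disjoint from $e$. Permuting the vertices, we see that $\Lambda^2g$ commutes with the matrix units of all pairs of disjoint edges. These generate $\End(\Lambda^2V)$. Hence $\Lambda^2g$ is scalar, and so is $g$.

The compact group $U(V)\times U(A)\times U(A)$ acts linearly on the maps $\Lambda^2V\to\End(A)$, where $A$ is now the space of $\Theta_0$. We have shown that the stabilizer of $\Theta_0$ lies in the normal subgroup $U(1)\times U(A)\times U(A)$. By the slice theorem, the stabilizer of a nearby point is conjugate to a subgroup of that of $\Theta_0$ \cite[Chapter II]{Br}. In view of Lemma \ref{L:hom}, for every unitary skew form $\Theta$ near $\Theta_0$ the bundle $E_\Theta$ is preserved by no nontrivial element of $PU(n+1)$.

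{\it Step 2. Deformation to a stable bundle.} Let $\tilde P$ be the matching underlying $\Theta_0$, and put $A_e=\im\tilde P_e$. It contains every permuted copy of $P$ up to equivalence, so $\tilde P_e\tilde P_f\neq0$ for all disjoint $e,f$. The forms (\ref{E:matching}) built from $\tilde P$ are parameterized by the connected manifold
\[
   \mathcal U=\prod_eU(A_e),
\]
which contains $\Theta_0$. Their endomorphisms are the solutions of a linear system depending analytically on the point of $\mathcal U$. If one of these forms has only scalar endomorphisms, then the same is true on a dense open subset.

To find one, put $U_e=\tilde P_e$ for the edges containing the vertex $1$. For the other edges, choose orthonormal bases of the spaces $A_e$ such that no basis vector of $A_e$ is orthogonal to a basis vector of $A_f$ when $e\cap f=\emptyset$. A generic choice will do, since $\tilde P_e\tilde P_f\neq0$. Let $U_e$ be diagonal in the chosen basis, with distinct eigenvalues.

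Let $(\phi,\psi)$ be an endomorphism, which by Lemma \ref{L:hom} we may assume to be self-adjoint. Summing $\psi\tilde P_e=\tilde P_e\phi$ over $e\ni1$ gives $\psi=\phi$. So $\phi$ commutes with each $U_e$, and all the chosen basis vectors are eigenvectors of $\phi$. Non-orthogonal eigenvectors have equal eigenvalues. Since there are $N-1\geq5$ vertices other than $1$, all these eigenvalues coincide. The chosen vectors span $A$, because $\sum_{e\not\ni1}\tilde P_e=N/2-1$. Hence $\phi$ is scalar.

Together with Step 1 and Proposition \ref{P:theta}, this yields a nonempty open subset of $\mathcal U$ whose points define stable regular bundles without symmetries.

{\it Step 3. The number of parameters.} Let $m_1,m_2,\ldots$ be the multiplicities of the inequivalent irreducible summands of $\tilde P$, and let $\Gamma=\prod U(m_j)$ be the unitary group of its commutant. By Lemma \ref{L:hom}, the isomorphism classes in $\mathcal U$ are the orbits of $\Gamma\times\Gamma$. Each irreducible summand has at least three nonzero projections, whence
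\[
   \dim\mathcal U=\sum_e(\dim A_e)^2\geq3\sum_jm_j^2=3\dim\Gamma .
\]
A small slice to a principal orbit in our open subset therefore consists of pairwise non-isomorphic bundles and has dimension at least $\dim\Gamma$. This number is unbounded as the multiplicities in Step 1 increase.

The last statement of the theorem follows from Theorem \ref{T:exact}.
\end{proof}

{\it Remark.} On $\PP^1$ a Hermitian--Einstein bundle is a sum of copies of one line bundle, so every regular bundle is homogeneous. Theorem \ref{T:nosym} leaves open the existence of stable regular bundles without symmetries for $n=2,3,4$.

\end{document}
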